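\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ev}{\fg_{\bar 0}}
\newcommand{\od}{\fg_{\bar 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dex}{dex}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\sch}{sch}
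\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\begin{document}
\setcounter{section}{-1}

\title[Cohomology of simple modules]{On the cohomology of simple modules over basic classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in all degrees, the Chevalley--Eilenberg cohomology $H^\bullet(\fg;L)$ of every finite-dimensional simple module $L$ over $\fgl(m|n)$, $\osp(M|2n)$, $D(2|1;a)$, $G(3)$ and $F(4)$. It vanishes outside the principal block. Inside this block it is a non-zero free module over $H^\bullet(\fg;\C)$. For the two infinite series the degrees of the generators are given by a cancellation-free sum over sequences of moves in arch diagrams. The cases $\fsl(m|n)$ and $\psl(n|n)$ follow, so the answer is obtained for all basic classical Lie superalgebras.
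\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a finite-dimensional Lie superalgebra and $L$ a finite-dimensional simple $\fg$-module. Let $H^\bullet(\fg;L)$ be the Chevalley--Eilenberg cohomology, that is, $\Ext^\bullet(\C,L)$ in the category of all $\fg$-modules. We write
$$H^\bullet(\fg):=H^\bullet(\fg;\C),\qquad P(\fg;L):=\sum_j z^j\dim H^j(\fg;L).$$
For a semisimple Lie algebra this cohomology vanishes unless $L$ is trivial. For Lie superalgebras it can be non-zero for infinitely many $L$. We determine it in the following cases:
\begin{itemize}
\item[(cl)] $\fg=\fgl(m|n)$ or $\osp(M|2n)$;
\item[(exc)] $\fg=D(2|1;a)$, $G(3)$ or $F(4)$.
\end{itemize}

The case of trivial coefficients goes back to Fuks and Leites \cite{FL}; see also \cite{F}, \cite{Gr}. One has $H^\bullet(\fg)\cong H^\bullet(\fa)$ for a reductive Lie algebra $\fa$. For $\fgl(m|n)$ it is $\fgl(\max(m,n))$. For $\osp(M|2n)$ it is $\mathfrak{so}(M)$ if $M>2n$ and $\mathfrak{sp}(2n)$ otherwise. In the case (exc) it is $\fsl(2)\times\fsl(2)$, $G_2$ and $\mathfrak{so}(7)$ respectively.

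For non-trivial coefficients, Tanaka \cite{T} treated $\fsl(2|1)$, and Gruson \cite{Gr} proved finiteness theorems. Scheunert and Zhang \cite{ScZ} studied low degrees. Su and Zhang \cite{SZ} computed $H^1$ and $H^2$ of all finite-dimensional simple modules over $\fsl(m|n)$ and $\osp(2|2n)$. As far as we know, no formula for all degrees and all $L$ was available for either series in (cl).

More is known about the relative cohomology $H^\bullet(\fg,\ev;L)$. The ring $R:=H^\bullet(\fg,\ev;\C)$ was described in \cite{BKN}. For $\fgl(m|n)$ the dimensions of the groups $H^j(\fg,\ev;L)$ follow from Brundan's work \cite{Br}. These dimensions do not suffice to find $H^\bullet(\fg;L)$, since the differentials in the Hochschild--Serre spectral sequence involve the action of $R$.

Our starting point is Gorelik's computation \cite{G} of $\Ext^1$ between simple modules. It uses polynomials $K^{\lambda,\nu}(z)$ which record the composition factors of a derived induction functor. These polynomials are read off from arch diagrams, and their exponents have a parity prescribed by a $\Z_2$-grading $\dex$ on the highest weights. We recall all this in Section~\ref{secarch}. It turns out that the same parity property controls the action of $R$.

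\medskip
{\em Theorem A. Let $\fg$ be as in {\rm (cl)} or {\rm (exc)} and let $L$ be a finite-dimensional simple $\fg$-module. Then $H^\bullet(\fg;L)\neq0$ if and only if $L$ or $\Pi L$ lies in the principal block. In this case $H^\bullet(\fg;L)$ is a free $H^\bullet(\fg)$-module and
$$P(\fg;L)=Q_L(z)\,P(\fg;\C),$$
where $Q_L$ is the following polynomial.

In the case {\rm (cl)} one has $Q_L=Q_\lambda$, where $\lambda$ is the diagram attached to $L$ in~\ref{reduction} and
\begin{equation}\label{rec}
Q_0=1,\qquad Q_\lambda(z)=z\sum_\nu K^{\lambda^+,\nu}(z)\,Q_\nu(z)\quad\text{for }\lambda\neq0 .
\end{equation}
Here $\lambda^+$ is $\lambda$ or, for $\fgl$, possibly its mirror image, see~\ref{positive}.

In the case {\rm (exc)} the simple modules of the principal block are $L_0=\C,L_1,L_2,\ldots$, numbered as in~\ref{exc}, and
$$Q_{L_0}=1,\qquad Q_{L_1}=z^2,\qquad Q_{L_j}=z^{j-1}+z^{j+1}\quad\text{for }j\geq2.$$}

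All coefficients in (\ref{rec}) are non-negative, and the recursion terminates, see~\ref{paths}. We deduce Theorem A from the following statement.

\medskip
{\em Theorem B. Let $L$ be a simple module in the principal block. Then $H^\bullet(\fg,\ev;L)$ is a free $R$-module. The degrees of its generators all have the same parity, and their generating function is $Q_L$.}
\medskip

The total dimension has a closed form. For $\fg=\fgl(n|n)$ and for $\fg=\osp(2n+t|2n)$ with $t=0,1,2$, every simple module in the principal block satisfies
\begin{equation}\label{total}
\dim H^\bullet(\fg;L)=2^{\rank\fa}\,|\sdim L| .
\end{equation}
For the other algebras in (cl) the same holds with $\sdim L$ replaced by $\sdim\overline L$, where $\overline L$ is defined in~\ref{reduction}.

\subsection{Remark}
The proof of Theorem A applies equally to $H^\bullet(\fg,\fk;L)$ for any subalgebra $\fk$ reductive in $\ev$, with the same polynomial $Q_L$. We use this in~\ref{psl} to treat $\fsl(m|n)$ and $\psl(n|n)$. The strange superalgebras are not covered. For $\mathfrak q_m$ the parity property on which we rely fails, see \cite[4.1.1]{G}.

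\subsection{Methods}
The functors $\Gamma_\bullet$ of derived induction from a parabolic subalgebra were introduced by Penkov \cite{P}. Their composition factors were found by Serganova \cite{S96}, Musson--Serganova \cite{MS} and Gruson--Serganova \cite{GS}, who used them to compute characters recursively. In \cite{G} the module $\Gamma_0$ and the grading $\dex$ are used to find $\Ext^1$.

We keep the whole complex. For a suitable $\lambda$ it has no relative cohomology, for reasons of weight. Hence the cohomology of $L(\lambda)$ is that of the remaining composition factors, shifted by one. By the parity property these factors contribute in degrees of one parity, so all connecting homomorphisms vanish. This way of using parity is familiar from Kazhdan--Lusztig theory, see \cite{CPS}. Freeness over $R$ now spreads from the trivial module to the whole block. The classical Leray--Hirsch argument then gives the absolute cohomology.

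\subsection{Content of the paper}
Section~\ref{secgen} reduces Theorem A to Theorem B and gives a criterion for freeness. In Section~\ref{secarch} we recall the arch diagrams and the polynomials $K^{\lambda,\nu}$. In Section~\ref{secsmall} we apply the criterion to $\fgl(n|n)$ and $\osp(2n+t|2n)$ and compute examples. The remaining superalgebras are treated in Section~\ref{secall}.

\subsection{Index of definitions and notation}
We work over $\C$. The symbol $\equiv$ means congruence modulo $2$, and $\Pi$ is the change of parity. For a graded space or a complex, $N[i]^j=N^{i+j}$.

\begin{center}
\begin{tabular}{lcl}
$\cC$, principal block, $E(M)$, $R$ & & \ref{notation}\\
companion of $\lambda$, conditions (C1)--(C3) & & \ref{companion}\\
$\cB$, $\lambda_i$, $\dex$ & & \ref{weights}\\
arches & & \ref{arches}\\
$K^{\lambda,\nu}(z)$ & & \ref{Kdef}\\
$h$, $\fp$, positive weights, $\lambda^*$, $\lambda^+$ & & \ref{positive}\\
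$\overline{\fg}$, $\overline L$ & & \ref{reduction}
\end{tabular}
\end{center}

\section{General facts about relative cohomology}\label{secgen}

In this section $\fg$ is as in (cl) or (exc).

\subsection{Notation}\label{notation}
Let $\cC$ be the category of $\fg$-modules which are direct sums of finite-dimensional simple $\ev$-modules, with even morphisms. It contains all finite-dimensional simple $\fg$-modules. The \emph{principal block} is the block of $\C$ among the finite-dimensional modules in $\cC$. Its weights lie in the root lattice, and the parity of a weight vector is determined by its weight.

The relative cohomology $E(M):=H^\bullet(\fg,\ev;M)$ is the cohomology of the complex
$$C^\bullet(\fg,\ev;M)=\bigl(S^\bullet(\od^*)\otimes M\bigr)^{\ev}.$$
For $M$ in the principal block it equals $\Ext^\bullet_{\cC}(\C,M)$. It vanishes for a simple module $L$ such that neither $L$ nor $\Pi L$ lies in this block. The ring $R=E(\C)$ equals $S(\od^*)^{\ev}$, and it acts on $E(M)$ by the cup product, which agrees with the Yoneda product. For these facts see \cite{BKN}.

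The ring $R$ lives in even degrees, because the adjoint group of $\ev$ has a connected cover containing an element which acts on $\od$ by $-1$. If $\dim M<\infty$, then $E(M)$ is finitely generated over $R$ by Hilbert's theorem on covariants. When $E(M)$ is free, we denote by $Q_M(z)$ the Poincar\'e polynomial of $E(M)/R_{>0}E(M)$.

For a complex $\cY$ in $D^+(\cC)$ we set $E(\cY):=\bigoplus_j\Hom(\C,\cY[j])$. A distinguished triangle gives a long exact sequence of $R$-modules.

\subsection{Duals}\label{duals}
The Chevalley automorphism $\theta$ of $\fg$ acts by $-1$ on a Cartan subalgebra $\ft$. Twisting by $\theta$ is an autoequivalence of $\cC$ which fixes $\C$ and sends each simple module $L$ of the principal block to $L^*$. So there is a graded isomorphism $E(L^*)\cong E(L)$, semilinear with respect to a graded automorphism of $R$.

\begin{lem}\label{LH}
Let $M\in\cC$ be finite-dimensional and suppose that $E(M)$ is a free $R$-module, possibly zero. Let $\fk\subset\ev$ be reductive in $\ev$. Then $H^\bullet(\fg,\fk;M)$ is a free $H^\bullet(\fg,\fk;\C)$-module, and the degrees of its generators have the generating function $Q_M$.
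\end{lem}

\begin{proof}
Filter the complex
$$C^\bullet(\fg,\fk;M)=\bigl(\Lambda^\bullet(\ev/\fk)^*\otimes S^\bullet(\od^*)\otimes M\bigr)^{\fk}$$
by the degree in $\od^*$. This filtration is finite in each total degree. The first page of its spectral sequence is $H^q(\ev,\fk;S^p(\od^*)\otimes M)$. The coefficients form a finite-dimensional semisimple $\ev$-module, so only their invariants contribute. Thus the first page is $H^q(\ev,\fk;\C)\otimes C^p(\fg,\ev;M)$, and the second page is
$$H^q(\ev,\fk;\C)\otimes E^p(M).$$

Choose homogeneous cocycles in $C^\bullet(\fg,\ev;M)$ representing an $R$-basis of $E(M)$. Let $W$ be their span, filtered by degree and equipped with the zero differential. Multiplication is a morphism of filtered complexes
$$C^\bullet(\fg,\fk;\C)\otimes W\longrightarrow C^\bullet(\fg,\fk;M).$$
On the second pages it is obtained by tensoring the isomorphism $R\otimes W\to E(M)$ with $H^\bullet(\ev,\fk;\C)$. Hence it is a quasi-isomorphism.
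\end{proof}

Taking $\fk=0$, we see that Theorem A follows from Theorem B once we know that $Q_L\neq0$.

\subsection{Companions}\label{companion}
Let $L(\lambda)$, $\lambda\in\cB$, be the simple modules of the principal block, with $L(0)=\C$. Write $L(\lambda)^*=L(\lambda^*)$, $E(\lambda):=E(L(\lambda))$ and $Q_\lambda:=Q_{L(\lambda)}$. Fix a map $\dex:\cB\to\Z_2$ with $\dex(0)=0$.

A \emph{companion} of $\lambda$ is a complex $\cY\in D^+(\cC)$ with the following properties.
\begin{itemize}
\item[(C1)] $E(\cY)=0$.
\item[(C2)] The module $\bigoplus_iH^i(\cY)$ is finite-dimensional and lies in the principal block. One has $H^i(\cY)=0$ for $i<0$, and $H^0(\cY)$ has a submodule $L(\lambda)$.
\item[(C3)] Set $K^i(\lambda;\nu):=[H^i(\cY):L(\nu)]-\delta_{i0}\delta_{\lambda\nu}$. If $K^i(\lambda;\nu)\neq0$, then $i+1\equiv\dex(\lambda)+\dex(\nu)$.
\end{itemize}

\begin{prop}\label{criterion}
Suppose that for every $\lambda\neq0$ there is $\lambda^+\in\{\lambda,\lambda^*\}$ which has a companion and satisfies $\dex(\lambda^+)=\dex(\lambda)$. Then for every $\lambda\in\cB$:
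\begin{enumerate}
\item $E^j(\lambda)=0$ unless $j\equiv\dex(\lambda)$;
\item $E(\lambda)$ is a free $R$-module;
\item $Q_\lambda=\sum_{i,\nu}K^i(\lambda^+;\nu)\,z^{i+1}Q_\nu$ if $\lambda\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\lambda=0$ the assertions are clear. For $\lambda\ne0$ we may replace $\lambda$ by $\lambda^+$, by~\ref{duals}. Let $\cY$ be a companion of $\lambda$, and let $\cX$ be the cone of the composite $L(\lambda)\to H^0(\cY)\to\cY$. By (C1),
\begin{equation}\label{shift}
E(\lambda)\cong E(\cX)[-1]
\end{equation}
as graded $R$-modules. Truncations of $\cX$ and composition series of its cohomology give morphisms
\begin{equation}\label{tower}
0=\cX_0\to\cX_1\to\dots\to\cX_r=\cX
\end{equation}
whose cones are the objects $L(\nu)[-i]$, each occurring $K^i(\lambda;\nu)$ times. Here always $i\geq0$.

We prove (1) for all $\lambda$ simultaneously, by induction on $j$. There is nothing to prove for $j<0$. Suppose that $E^j(\lambda)\neq0$ with $\lambda\neq0$. By (\ref{shift}) and (\ref{tower}), there are $i,\nu$ with $K^i(\lambda;\nu)\neq0$ and $E^{j-i-1}(\nu)\neq0$. By induction $j-i-1\equiv\dex(\nu)$. Now (C3) gives $j\equiv\dex(\lambda)$.

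By (1) and (C3), for each cone $L(\nu)[-i]$ in (\ref{tower}) the module $E(\nu)[-i]$ lives in degrees $\equiv\dex(\lambda)+1$. The same then holds for every $E(\cX_s)$. The connecting homomorphisms have degree one, so they all vanish. Therefore $E(\lambda)$ has a finite filtration by graded $R$-submodules whose quotients are the modules $E(\nu)[-i-1]$, each occurring $K^i(\lambda;\nu)$ times.

Denote by $\tau_j(\lambda)$ the dimension of the component of internal degree $j$ in $\Tor^R_1(E(\lambda),\C)$. Then $\tau_j(\lambda)=0$ for $j<0$, and $\tau_j(0)=0$ for all $j$. For $\lambda\neq0$ the filtration gives
$$\tau_j(\lambda)\leq\sum_{i,\nu}K^i(\lambda^+;\nu)\,\tau_{j-i-1}(\nu).$$
By induction on $j$, all $\tau_j(\lambda)$ vanish. A finitely generated graded $R$-module with $\Tor_1=0$ is free, which proves (2). Comparing Hilbert series in the filtration gives (3).
\end{proof}

\section{Arch diagrams and the polynomials $K^{\lambda,\nu}$}\label{secarch}

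In Sections~\ref{secarch} and~\ref{secsmall}, $\fg$ is $\fgl(n|n)$ or $\osp(2n+t|2n)$, with $n\geq1$ and $t=0,1,2$. We follow \cite[Sections 2 and 3]{G}. The only change is that the weights for $t=1$ are labelled by the diagrams for $t=2$, using the bijection of \cite[2.4]{G}.

\subsection{Weights}\label{weights}
The Borel subalgebra is given by the following ordering of the basis of $\ft^*$:
$$\begin{array}{ll}
\eps_1,\dots,\eps_n,\delta_1,\dots,\delta_n & \text{for }\fgl(n|n),\\
\delta_1,\eps_1,\dots,\delta_n,\eps_n & \text{for }t=0,\\
\eps_1,\delta_1,\dots,\eps_n,\delta_n & \text{for }t=1,\\
\eps_1,\delta_1,\dots,\eps_n,\delta_n,\eps_{n+1} & \text{for }t=2.
\end{array}$$

For $\fgl(n|n)$ the set $\cB$ consists of the integer sequences $\lambda_1>\dots>\lambda_n$. For $\osp$ it consists of the integer sequences
$$\lambda_1>\dots>\lambda_r>0=\lambda_{r+1}=\dots=\lambda_n,\qquad 0\le r\le n.$$
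If $t=0$ and $r=n$, the sequence carries in addition a sign $\pm$. The highest weight of $L(\lambda)$ and the grading $\dex(\lambda)\in\Z_2$ are as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 & \text{highest weight} & \dex(\lambda)\\ \hline
\fgl(n|n) & \sum_i(\lambda_i-n+i)(\eps_i-\delta_{n+1-i}) & \sum_i(\lambda_i-n+i)\\
t=0 & \sum_{i\le r}\lambda_i(\eps_i+\delta_i) & \sum_{i\le r}\lambda_i\\
t=1 & \sum_{i\le r}\bigl(\lambda_i\eps_i+(\lambda_i-1)\delta_i\bigr) & \sum_{i\le r}(\lambda_i-1)\\
t=2 & \sum_{i\le r}\lambda_i(\eps_i+\delta_i) & \sum_{i\le r}(\lambda_i-1)
\end{array}$$
For $t=0$ and the sign $-$, one replaces $\eps_n$ by $-\eps_n$. We identify $\lambda$ with the highest weight. Thus for $\fgl(n|n)$ the symbol $0$ stands for the sequence $(n-1,\dots,1,0)$.

\subsection{Arches}\label{arches}
The \emph{diagram} of $\lambda$ has a symbol $\times$ at each position $\lambda_i$ of the number line. For $\osp$ several symbols may stand at $0$. Read the diagram from right to left, and join each $\times$ by an arch to the nearest empty position on its right which has not been used yet.

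For $\osp$ the symbols at $0$ follow a different rule. They are treated last, one after another, and each is joined to the \emph{two} nearest unused empty positions on its right. The exception is that for $t=0$ the first of them is joined to one position only. The empty positions reached by an arch are called its \emph{ends}.

\subsection{The polynomials}\label{Kdef}
Let $\lambda,\nu\in\cB$, with $\lambda\neq0$ in the $\osp$ case. We define a set $A(\lambda,\nu)$ using the arches of $\nu$.
\begin{itemize}
\item[(a)] Suppose that $\lambda$ is obtained from $\nu$ by moving one $\times$ from a position $a<\lambda_1$ to the position $\lambda_1$. Then $A(\lambda,\nu)$ consists of the largest end of the arches starting at $a$. If $t=0$ and $a=0$, it contains the smallest end of these arches as well.
\item[(b)] For $\osp$, suppose that $\lambda$ is obtained from $\nu$ by moving two symbols $\times$ from $0$ to positions $p$ and $\lambda_1$, with $p<\lambda_1$. Suppose also that $\nu$ has an arch from $0$ with ends $p<c$, and that $c$ is not the largest end of the arches starting at $0$. Then $A(\lambda,\nu)=\{c\}$.
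\end{itemize}
In all other cases $A(\lambda,\nu)$ is empty. It is also declared empty if $\lambda$ and $\nu$ carry opposite signs. We set
$$K^{\lambda,\nu}(z):=\sum_{c\in A(\lambda,\nu),\ c\geq\lambda_1}z^{\,c-\lambda_1}.$$

\begin{lem}[{\cite[4.1.1]{G}}]\label{parity}
If $z^i$ occurs in $K^{\lambda,\nu}(z)$, then
$$i+1\equiv\dex(\lambda)+\dex(\nu).$$
\end{lem}

\begin{proof}
Write $i=c-\lambda_1$. There are no unused empty positions under an arch.

Consider case (a), leaving aside the situation $a=0$, $t\in\{1,2\}$. Then $c-a$ is odd and $\dex(\lambda)+\dex(\nu)\equiv\lambda_1-a$. In the situation left aside, $c$ is even and $\dex(\lambda)+\dex(\nu)\equiv\lambda_1-1$. In case (b), $c-p$ is odd and $\dex(\lambda)+\dex(\nu)\equiv\lambda_1+p$. Each time the claim follows.
\end{proof}

\subsection{Positive weights}\label{positive}
Define $h\in\ft$ as follows. For $\fgl(n|n)$ put $\eps_1(h)=1$ and $\delta_n(h)=-1$. For $\osp$ let the first two vectors of the ordering in~\ref{weights} take the values $2$ and $1$ at $h$. All other basis vectors vanish at $h$.

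Let $\fp$ be the sum of the eigenspaces of $\operatorname{ad}h$ with non-negative eigenvalues. This is the parabolic subalgebra used in \cite[Section 3]{G}. Its Levi subalgebra $\fg^h$ is the sum of $\ft$ and $\fgl(n-1|n-1)$, respectively $\osp(2n-2+t|2n-2)$.

We call $\lambda$ \emph{positive} if $\lambda(h)>0$. For $\osp$ every $\lambda\neq0$ is positive, and we put $\lambda^+:=\lambda$.

For $\fgl(n|n)$, $\lambda$ is positive if and only if $\lambda_1\geq n$. The arches of $\lambda^*$ are the mirror images of the arches of $\lambda$ under $a\mapsto2n-1-a$, see \cite{Br}, \cite{HW}. An arch from $a$ to $b$ thus becomes an arch starting at $2n-1-b\equiv a$. Hence $\dex(\lambda^*)=\dex(\lambda)$.

If $\lambda\neq0$ is not positive, then $\lambda^*$ is positive. Indeed, let $p$ be the right end of the leftmost run of consecutive symbols $\times$. Since $\lambda_1\leq n-1$ and $\lambda\ne0$, we have $p\leq n-2$. The mirror image of the arch from $p$ to $p+1$ starts at $2n-2-p\geq n$. We put $\lambda^+:=\lambda$ if $\lambda$ is positive, and $\lambda^+:=\lambda^*$ otherwise.

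\subsection{Derived induction}\label{Gamma}
Let $G$ be the supergroup $GL(n|n)$ or $SOSp(2n+t|2n)$, and let $P\subset G$ be the parabolic subgroup with Lie superalgebra $\fp$. For $\lambda\in\cB$ let $V_\lambda$ be the simple $P$-module with highest weight $\lambda$. Set
$$\Gamma_i(\lambda):=\bigl(R^i\Ind_P^GV_\lambda^*\bigr)^*.$$
These modules are finite-dimensional and vanish for large $i$. The module $L(\lambda)$ is a quotient of $\Gamma_0(\lambda)$, see \cite{GS}.

The main input from the literature is the following result of \cite[Corollary 3.8]{MS} and \cite[Proposition 7]{GS}, in the form given in \cite[3.2, 3.3]{G}.

\begin{prop}\label{input}
Let $\lambda\in\cB$ be positive. Then the modules $\Gamma_i(\lambda)$ lie in the principal block, and
$$\sum_iz^i\,[\Gamma_i(\lambda):L(\nu)]=\delta_{\lambda\nu}+K^{\lambda,\nu}(z).$$
\end{prop}

\section{The polynomials $Q_\lambda$}\label{secsmall}

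\begin{lem}\label{exists}
Every positive $\lambda\in\cB$ has a companion such that
$$\sum_iK^i(\lambda;\nu)z^i=K^{\lambda,\nu}(z).$$
\end{lem}

\begin{proof}
Consider the complex $\cY':=R\Ind_P^GV_\lambda^*$. Induction is right adjoint to the exact restriction functor, so
$$E(\cY')=\Ext^\bullet_P(\C,V_\lambda^*).$$
Let us show that this vanishes. The element $h$ acts on $V_\lambda^*$ by the negative scalar $-\lambda(h)$.

Let $H$ be the reductive group with Lie algebra $\ev^h$. Any $P$-module $N$ embeds in the injective $P$-module $\Ind_H^PN$. As an $H$-module the latter is $S((\fp/\ev^h)^*)\otimes N$, with the symmetric algebra taken in the super sense. The eigenvalues of $h$ on the first factor are non-positive. So if all eigenvalues of $h$ on $N$ are negative, the same is true for $\Ind_H^PN$ and for its quotient by $N$.

By iteration, $V_\lambda^*$ has an injective resolution on whose terms $h$ has only negative eigenvalues. These terms have no invariants. Thus $E(\cY')=0$.

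Let $\cY$ be the twist of $\cY'$ by $\theta$. It satisfies (C1). By~\ref{duals}, $H^i(\cY)$ has the same composition factors as $\Gamma_i(\lambda)$, and $H^0(\cY)$ contains $L(\lambda)$. So (C2) and the formula for $K^i(\lambda;\nu)$ follow from Proposition~\ref{input}. Condition (C3) is Lemma~\ref{parity}.
\end{proof}

\begin{thm}\label{small}
Let $\lambda\in\cB$.
\begin{enumerate}
\item The $R$-module $E(\lambda)$ is free and lives in degrees $\equiv\dex(\lambda)$. The polynomials $Q_\lambda$ satisfy {\rm (\ref{rec})}.
\item $Q_\lambda\neq0$.
\item $Q_\lambda(-1)=\sdim L(\lambda)$, and therefore $Q_\lambda(1)=|\sdim L(\lambda)|$.
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (1) follows from Proposition~\ref{criterion}, Lemma~\ref{exists} and~\ref{positive}.

For (2), define $\Phi(\lambda):=\sum_i\lambda_i$ for $\osp$. For $\fgl(n|n)$ define
$$\Phi(\lambda):=\sum_p|p-n+1|,$$
where $p$ runs over the right ends of the runs of symbols $\times$. These are the positions such that an arch joins $p$ and $p+1$, so $\Phi(\lambda^*)=\Phi(\lambda)$. We argue by induction on $\Phi$. We may assume that $\lambda\neq0$ and $\lambda=\lambda^+$.

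Let $a$ be the largest empty position to the left of $\lambda_1$. For $\osp$ we only consider positions $a>0$, and we take $a=0$ if there is none. Move the rightmost $\times$ to $a$ and call the result $\nu$, keeping the sign of $\lambda$ if a sign is needed.

In $\nu$ all positions from $a$ to $\lambda_1-1$ are occupied. Hence the arches starting at $a$ have their ends at positions $\geq\lambda_1$, and $K^{\lambda,\nu}\neq0$.

Moreover $\Phi(\nu)<\Phi(\lambda)$. This is clear for $\osp$. For $\fgl(n|n)$ the right end $\lambda_1\geq n$ of the last run decreases by one, and the other right ends either stay in place or disappear. So $Q_\nu\neq0$ by induction. Since (\ref{rec}) has non-negative coefficients, $Q_\lambda\neq0$.

For (3), let $\lambda$ be positive. The formula for the Euler characteristic \cite[Proposition 1]{GS}, written for supercharacters, reads
$$\sum_i(-1)^i\sch\Gamma_i(\lambda)=\sum_{w\in W}w\left(\sch V_\lambda\cdot
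\frac{\prod_{\alpha\ \mathrm{odd},\ \alpha(h)>0}(1-e^{-\alpha})}
{\prod_{\alpha\ \mathrm{even},\ \alpha>0}(1-e^{-\alpha})}\right),$$
where $W$ is the Weyl group of $\ev$. We evaluate it along a line annihilated by a maximal isotropic set of roots, a device used by Kac and Wakimoto \cite{KW}.

Take $y\in\ft$ generic subject to $\eps_i(y)=\delta_i(y)$ for $i\leq n$, and $\eps_{n+1}(y)=0$ if $t=2$. No even root vanishes at $y$. For $w\in W$, the $n$ roots $w^{-1}(\eps_i-\delta_i)$ vanish at $w^{-1}y$. They are linearly independent, isotropic and pairwise orthogonal. Since $\fg^h$ has defect $n-1$, one of them is not a root of $\fg^h$. So some odd root $\alpha$ with $\alpha(h)>0$ vanishes at $w^{-1}y$.

Hence every summand on the right vanishes at $\exp(sy)$ for small $s\neq0$. Letting $s\to0$ and using Proposition~\ref{input}, we get
$$\sdim L(\lambda)=-\sum_\nu K^{\lambda,\nu}(-1)\sdim L(\nu).$$
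Since $\sdim L^*=\sdim L$, the superdimensions satisfy (\ref{rec}) at $z=-1$.

By (2) and the non-negativity of (\ref{rec}), $K^{\lambda^+,\nu}\neq0$ implies $\deg Q_\nu<\deg Q_\lambda$. Induction on $\deg Q_\lambda$ now gives $Q_\lambda(-1)=\sdim L(\lambda)$. The last claim follows because all exponents in $Q_\lambda$ have the same parity.
\end{proof}

Together with Lemma~\ref{LH}, this proves Theorems A and B and formula (\ref{total}) for $\fgl(n|n)$ and $\osp(2n+t|2n)$. It also gives another proof that the simple modules of the principal block have non-zero superdimension, a result of Serganova \cite{S11}. Formulae for these superdimensions are given in \cite{HW} and \cite{GH}.

\subsection{A sum over paths}\label{paths}
We have seen that $\deg Q$ drops at each step of (\ref{rec}), so the recursion terminates. Unwinding it gives the finite sum
$$Q_\lambda(z)=\sum z^{s}\,K^{\mu_0^+,\mu_1}(z)\,K^{\mu_1^+,\mu_2}(z)\cdots K^{\mu_{s-1}^+,\mu_s}(z).$$
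It runs over all sequences $\lambda=\mu_0,\mu_1,\dots,\mu_s=0$ in $\cB$ in which only the last term is zero. Each non-zero factor is a monomial or a sum of two monomials.

\subsection{Examples}\label{examples}
\begin{itemize}
\item[(1)] For $\fgl(n|n)$ the $j$th power of the Berezinian has the diagram $\{j,\dots,j+n-1\}$. If $j>0$, the only term in (\ref{rec}) comes from the previous power, with $K=z^{n-1}$. Hence $Q=z^{n|j|}$ for all $j\in\Z$.

\item[(2)] For $\fgl(2|2)$ the recursion has the solution
$$Q_\lambda=\begin{cases}z^{2|\lambda_2|}&\text{if }\lambda_1=\lambda_2+1,\\
(z+z^{-1})\,z^{|\lambda_1-1|+|\lambda_2-1|}&\text{otherwise.}\end{cases}$$

\item[(3)] For $t=1,2$ and $\lambda=(1,0,\dots,0)$ one has $Q_\lambda=z^{2n}$. Here $L(\lambda)$ is the natural module of $\osp(2n+1|2n)$, respectively the adjoint module of $\osp(2n+2|2n)$. For $\fg=\osp(4|2)$ we recover $\dim H^2(\fg;\fg)=1$, which reflects the family $D(2|1;a)$.

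\item[(4)] For $\osp(4|4)$ one has $P(\fg;L(\lambda))=(1+z^3)(1+z^7)\,Q_\lambda$, and the first values are
$$\begin{array}{|c||c|c|c|c|}
\hline
\lambda&(1,0)&(2,0)&(3,0)&\pm(2,1)\\ \hline
Q_\lambda&z+z^3&2z^2+z^4&z+2z^3+z^5&z^3+z^5\\ \hline
\end{array}$$
\end{itemize}

\section{Proof of Theorems A and B}\label{secall}

\subsection{The case (cl)}\label{reduction}
Put $k:=\min(m,n)$ for $\fgl(m|n)$ and $k:=\min(\lfloor M/2\rfloor,n)$ for $\osp(M|2n)$. If $k=0$, the principal block is semisimple and $\C$ is its only simple module, so there is nothing to prove. Assume that $k>0$.

Let $\overline\fg:=\fgl(k|k)$ for $\fgl(m|n)$. For $\osp(M|2n)$ let $\overline\fg:=\osp(2k+t|2k)$, where $t=1$ for odd $M$, $t=0$ for even $M\leq2n$, and $t=2$ for even $M>2n$.

By \cite[Theorem 2 and Section 6]{GS} (see also \cite[4.6]{G}), the principal blocks of $\fg$ and $\overline\fg$ are equivalent. On simple modules the equivalence removes the core symbols from the weight diagram.

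Let us follow the trivial module. For $\fgl(m|n)$ the symbols $\times$ in its diagram are consecutive, so it goes to a power of the Berezinian. We compose the equivalence with tensoring by the inverse power.

For $\osp(M|2n)$ all symbols $\times$ in its diagram stand at the zero position, in the conventions of \cite{GS}. So it goes to $\C$ if $t=0,2$, and to $\C$ or to the natural module if $t=1$. In the last case we compose with the switch functor of \cite{GS}, which tensors with the natural module and projects to the principal block. This is an autoequivalence which exchanges the two modules.

Thus in all cases we have an equivalence $L\mapsto\overline L$ sending $\C$ to $\C$. The diagram $\lambda$ attached to $L$ in Theorem A is defined by $\overline L=L(\lambda)$.

The equivalence preserves $\Ext$ groups and Yoneda products. It therefore identifies the rings $R$ for $\fg$ and $\overline\fg$, and the $R$-modules $E(L)$ and $E(\overline L)$. So Theorem B follows from Theorem~\ref{small}. Lemma~\ref{LH}, applied to $\fg$ itself, now gives Theorem A and the general form of (\ref{total}).

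\subsection{The case (exc)}\label{exc}
Here $R$ is a polynomial ring in one generator of degree $4$, see \cite{BKN}. We use the description of the atypical blocks by Germoni \cite{Ge} and Martirosyan \cite{M}. The simple modules $L_v$ of such a block are the vertices of a graph of type $D_\infty$ or $A_\infty^\infty$. The injective hull $I_v$ of $L_v$ has three Loewy layers:
$$L_v,\qquad N_v:=\bigoplus_{w\sim v}L_w,\qquad L_v,$$
where $w\sim v$ means that the vertices are adjacent. Let $0$ be the vertex of the trivial module, and write $E(v):=E(L_v)$.

Suppose that $E(v)$ is free and lives in degrees of one parity. This holds for $v=0$. Since $I_v$ is injective with socle $L_v$, one has $E(I_v/L_v)=E(v)_{>0}[1]$. Consider the long exact sequence of
$$0\to N_v\to I_v/L_v\to L_v\to0 .$$
The map $E(I_v/L_v)\to E(v)$ vanishes by parity. We obtain an exact sequence of $R$-modules
$$0\to E(v)[-1]\to\bigoplus_{w\sim v}E(w)\to E(v)_{>0}[1]\to0 .$$

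If $v\neq0$, then $E(v)_{>0}=E(v)$. If $v=0$, then $E(v)_{>0}\cong R[-4]$. In both cases the outer terms are free and have the parity opposite to that of $E(v)$. So the same holds for each summand $E(w)$. Since the graph is connected, every $E(v)$ is free and lives in degrees of one parity. Moreover
$$\sum_{w\sim0}Q_{L_w}=z+z^3,\qquad\sum_{w\sim v}Q_{L_w}=(z+z^{-1})\,Q_{L_v}\quad\text{for }v\neq0 .$$

Each neighbour $w$ of $0$ has $\Ext^1(\C,L_w)\neq0$, so $z$ occurs in $Q_{L_w}$. By the first equation, $0$ has exactly one neighbour. Thus the graph is $D_\infty$, and $0$ is one of its two end vertices. Denote the other end vertex by $1$ and the branch vertex by $2$, and number the remaining vertices $3,4,\dots$ in order.

The equations for $v=0$ and $v=1$ give $Q_{L_2}=z+z^3$ and $Q_{L_1}=z^2$. The equations for $v=2,3,\dots$ then give $Q_{L_j}=z^{j-1}+z^{j+1}$ for $j\geq3$. This proves Theorem B in the case (exc), and Theorem A follows by Lemma~\ref{LH}. \qed

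\subsection{The algebras $\fsl(m|n)$ and $\psl(n|n)$}\label{psl}
Let $\fz$ be the centre of $\fgl(m|n)$. A finite-dimensional simple module $L$ over $\fsl(m|n)$ with $m\neq n$, or over $\psl(n|n)$, is a highest weight module. It therefore extends to a simple $\fgl(m|n)$-module on which $\fz$ acts by zero. We apply Lemma~\ref{LH} with $\fk=\fz$, and we put $Q_L:=0$ if neither $L$ nor $\Pi L$ lies in the principal block.

If $m\neq n$, then $\fgl(m|n)/\fz\cong\fsl(m|n)$, and we get
$$P(\fsl(m|n);L)=Q_L(z)\,P(\fsl(m|n);\C).$$

If $m=n$, then $\fgl(n|n)/\fz=\pgl(n|n)=\psl(n|n)\rtimes\C D$, where $D$ is a diagonal element of supertrace $1$. The extensions of $L$ are the modules $L\otimes\C_c$, where $c\in\C$ and $\C_c$ is given by $c$ times the supertrace.

The element $D$ acts semisimply on the cochains of $\psl(n|n)$ with values in $L$. By the Hochschild--Serre spectral sequence, $H^\bullet(\pgl(n|n);L\otimes\C_c)$ is the tensor product of $H^\bullet(\C D)$ and the $(-c)$-eigenspace of $D$ in $H^\bullet(\psl(n|n);L)$.

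If no extension of $L$ or $\Pi L$ lies in the principal block, then $H^\bullet(\psl(n|n);L)=0$. Otherwise the extensions lying in this block are the modules $L(\lambda+j)$, $j\in\Z$, where $\lambda$ is one of their diagrams and $\lambda+j$ is its translate by $j$. Summing over the eigenspaces of $D$, we obtain
$$P(\psl(n|n);L)=\frac{P(\pgl(n|n);\C)}{1+z}\,\sum_{j\in\Z}Q_{\lambda+j}(z).$$

For instance, the adjoint module of $\psl(2|2)$ has $\lambda=(2,0)$. By~\ref{examples}\,(2), the sum on the right begins with $3z$. This agrees with the fact that the outer derivations of $\psl(2|2)$ form a copy of $\fsl(2)$.

\begin{thebibliography}{BKN}

\bibitem[BKN]{BKN} B.~Boe, J.~Kujawa, D.~Nakano, \emph{Cohomology and support varieties for Lie superalgebras}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Br]{Br} J.~Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\fgl(m|n)$}, J. Amer. Math. Soc. 16 (2003).

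\bibitem[CPS]{CPS} E.~Cline, B.~Parshall, L.~Scott, \emph{Abstract Kazhdan--Lusztig theories}, T\^ohoku Math. J. 45 (1993).

\bibitem[F]{F} D.~B.~Fuks, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, New York, 1986.

\bibitem[FL]{FL} D.~B.~Fuks, D.~A.~Leites, \emph{Cohomology of Lie superalgebras}, C. R. Acad. Bulgare Sci. 37 (1984).

\bibitem[Ge]{Ge} J.~Germoni, \emph{Indecomposable representations of $\osp(3,2)$, $D(2,1;\alpha)$ and $G(3)$}, Bol. Acad. Nac. Cienc. (C\'ordoba) 65 (2000).

\bibitem[G]{G} M.~Gorelik, \emph{On modified extension graphs of a fixed atypicality}, arXiv preprint, April 2022.

\bibitem[GH]{GH} M.~Gorelik, T.~Heidersdorf, \emph{Semisimplicity of the $DS$ functor for the orthosymplectic Lie superalgebra}, arXiv:2010.14975.

\bibitem[Gr]{Gr} C.~Gruson, \emph{Finitude de l'homologie de certains modules de dimension finie sur une super alg\`ebre de Lie}, Ann. Inst. Fourier 47 (1997).

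\bibitem[GS]{GS} C.~Gruson, V.~Serganova, \emph{Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras}, Proc. London Math. Soc. 101 (2010).

\bibitem[HW]{HW} T.~Heidersdorf, R.~Weissauer, \emph{Cohomological tensor functors on representations of the general linear supergroup}, arXiv:1406.0321.

\bibitem[KW]{KW} V.~Kac, M.~Wakimoto, \emph{Integrable highest weight modules over affine superalgebras and number theory}, Progr. Math. 123, Birkh\"auser, 1994.

\bibitem[M]{M} L.~Martirosyan, \emph{The representation theory of the exceptional Lie superalgebras $F(4)$ and $G(3)$}, J. Algebra 419 (2014).

\bibitem[MS]{MS} I.~Musson, V.~Serganova, \emph{Combinatorics of character formulas for the Lie superalgebra $\fgl(m,n)$}, Transform. Groups 16 (2011).

\bibitem[P]{P} I.~Penkov, \emph{Borel--Weil--Bott theory for classical Lie supergroups}, J. Soviet Math. 51 (1990).

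\bibitem[ScZ]{ScZ} M.~Scheunert, R.~B.~Zhang, \emph{Cohomology of Lie superalgebras and their generalizations}, J. Math. Phys. 39 (1998).

\bibitem[S1]{S96} V.~Serganova, \emph{Kazhdan--Lusztig polynomials and character formula for the Lie superalgebra $\fgl(m|n)$}, Selecta Math. 2 (1996).

\bibitem[S2]{S11} V.~Serganova, \emph{On the superdimension of an irreducible representation of a basic classical Lie superalgebra}, Lecture Notes in Math. 2027, Springer, 2011.

\bibitem[SZ]{SZ} Y.~Su, R.~B.~Zhang, \emph{Cohomology of Lie superalgebras $\fsl_{m|n}$ and $\osp_{2|2n}$}, Proc. London Math. Soc. 94 (2007).

\bibitem[T]{T} J.~Tanaka, \emph{On homology and cohomology of Lie superalgebras with coefficients in their finite-dimensional representations}, Proc. Japan Acad. Ser. A 71 (1995).

\end{thebibliography}

\end{document}
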